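\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\QED}{\hfill$\square$\medskip}
\title{Deterministic Strategyproof Carpooling and Toll Pricing\\ on General Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Amin, Jaillet and Wu showed that a carpooling market has an efficient, strategyproof and computable equilibrium when the network is series-parallel and all riders have the same known disutility of sharing. We show that these properties survive, up to an arbitrarily small loss, on every network whose capacities are not too small. Each rider's origin, destination, trip value, value of time and disutility of sharing may all be private. With logarithmic capacities, we give a deterministic and exactly strategyproof mechanism that attains a $1-\eps$ fraction of the optimal welfare at every preference profile. With polylogarithmic capacities, its outcome is also an $\eps$-equilibrium for a single vector of edge tolls. For fixed $\eps$ and car size, the mechanism runs in polynomial time given a string that is drawn once and published before riders report. The results hold for any packing market whose valuations have a small net, and they rest on a general method for derandomizing strategyproof mechanisms in polynomial size. For door-to-door trips between one origin and one destination, we give a mechanism that needs no such string.
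\end{abstract}

\section{Introduction}

Autonomous cars can relieve congestion only if riders have a reason to share them and to spread over the road network. Tolls supply that reason, but the right tolls depend on preferences that only the riders know. A transportation authority therefore needs a procedure that elicits these preferences truthfully, uses road capacity efficiently, and can be computed on an actual road network.

Ostrovsky and Schwarz \cite{OS} modeled carpooling and tolling as a competitive market. Amin, Jaillet and Wu \cite{AJW} proved that this market has an equilibrium if the network is series-parallel with one origin and one destination, and the disutility of sharing is homogeneous. They also showed how to compute an equilibrium that is strategyproof when this disutility is known to the platform. Dropping either the topological assumption or homogeneity can destroy existence \cite{AJW,AJPW}. Real networks and real riders satisfy neither assumption.

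We replace these assumptions by one that roads do tend to satisfy: an edge carries many cars. We make three contributions. (1) On every network with logarithmic capacities, and with fully private and heterogeneous preferences, a deterministic strategyproof mechanism of polynomial size attains a $1-\eps$ fraction of the optimal welfare (Theorem \ref{thm:main}). (2) With polylogarithmic capacities, its allocation and payments form an $\eps$-equilibrium with anonymous edge tolls (Theorem \ref{thm:eq}). (3) For one origin and one destination, welfare $1-\eps$ is attainable with door-to-door trips by a uniform algorithm (Theorem \ref{thm:door}). To our knowledge, the best published guarantee for deterministic polynomial-time mechanisms with multi-parameter preferences and logarithmic capacities loses a logarithmic factor \cite{BGN}.

The difficulty is that a deterministic strategyproof mechanism must offer each rider a menu computed from the \emph{other} reports. The Vickrey-Clarke-Groves (VCG) mechanism coordinates these menus by exact optimization, which is NP-hard here. Approximate tolls do not coordinate them, because many nearly indifferent riders may choose the same road. Independent random tolls spread these riders out. However, there are exponentially many profiles, and a given profile is handled badly with a probability that may be only polynomially small. So one cannot simply fix the coins.

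Our approach is to let each rider's coins be a function of the other riders' reports. In Sec.~\ref{sec:main} we first construct random tolls that clear the market in expectation. We then choose the coins so that all edge loads and the welfare are close to their expectations at \emph{every} profile. This is a constraint satisfaction problem of exponential size, and we show that any one variable of a solution can be computed in polynomial time. In Sec.~\ref{sec:eq} we show that the riders' individual tolls concentrate around one common vector. Sec.~\ref{sec:door} treats door-to-door trips.

Theorems \ref{thm:main} and \ref{thm:eq} are non-uniform: the mechanism uses a fixed string of polynomial length. A random string works for all profiles simultaneously with overwhelming probability, but we do not know how to construct one deterministically.

\subsection*{Related literature}

\noindent\textbf{Carpooling markets.} The closest work is \cite{AJW} and its sequel \cite{AJPW}. The sequel restores existence on general networks by pricing paths and separating riders into populations. It then allocates capacity among populations, an NP-hard problem, by branch-and-price. We keep tolls on edges and obtain approximate guarantees in polynomial time.

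\noindent\textbf{Truthful allocation of large capacities.} With logarithmic capacities, randomized mechanisms achieve welfare $1-\eps$ \cite{APTT,LS}. Among deterministic mechanisms, Bartal, Gonen and Nisan \cite{BGN} obtain a logarithmic ratio for general valuations. For single-minded requests, the ratio is $e$ in \cite{BKV} and $e/(e-1)$ in \cite{AGG}. Some assumption on capacities is needed even without incentives. Under a standard complexity assumption, routing in directed graphs has no constant-factor approximation when capacities are $o(\log|E|/\log\log|E|)$ \cite{CGKT}. Our random tolls adapt multiplicative-weights algorithms for packing in random order \cite{AD,GM}.

\noindent\textbf{Derandomization.} The idea of drawing a bidder's coins from the other bids is due to Aggarwal et al.\ \cite{AFGHIS}. Ben-Zwi, Newman and Wolfovitz \cite{BNW} used the Lov\'asz Local Lemma to make it asymptotically lossless for the revenue of digital-goods auctions. These general constructions are not computationally efficient. Ours is, and it preserves many constraints at once. It uses Beck's shattering argument \cite{Beck}, the revert-and-defer technique from distributed algorithms for the Local Lemma \cite{FG,Davies}, limited independence as in local computation algorithms \cite{ARVX}, and Adleman's sampling argument \cite{Adleman}.

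\section{A Market Model}\label{sec:model}

\subsection{Network, Riders, and Tickets}

The network is an arbitrary directed graph with edge set $E$. Edge $e$ has capacity $q_e$ and a positive integer travel time $t_e$. Let $H=\sum_e t_e$. There is a set $M$ of $n$ riders, and a car holds at most $A\le n$ of them. A car of \emph{class} $d\in\{1,\dots,A\}$ is divided into $d$ seats.

A \emph{ticket} $z$ is a route $r$ together with a class $d_e$ for every $e\in r$. It consumes $a_e(z)=1/d_e$ units of each edge $e\in r$ and nothing elsewhere. The null ticket $\emptyset$ consumes nothing and is worth nothing. Rider $m$ privately knows her origin and destination, her trip value $\alpha^m$, her value of time $\beta^m\ge0$, and her disutilities of sharing $\gamma^m(d)\ge0$, where $\gamma^m(1)=0$. A ticket from her origin to her destination is worth
\begin{equation}\label{eq:value}
v_m(z)=\alpha^m-\sum_{e\in r}\big(\beta^m+\gamma^m(d_e)\big)t_e ,
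\end{equation}
and other tickets are worth zero. For a constant class this is the trip value of \cite{AJW}, with the per-rider operating cost passed on to the rider and absorbed in $\beta^m$. No rider will be given a ticket of negative reported value, so we replace $v_m$ by its positive part.

We make two conventions that \cite{AJW} does not. First, a rider's disutility depends on the class she books, even if a seat in her car is empty. Second, in Sec.~\ref{sec:main} and \ref{sec:eq} riders may change cars at nodes. The holders of class $d$ on an edge can then be seated $d$ to a car, so the number of cars on $e$ is at most $\sum_m a_e(z_m)+A$. We set aside $A$ units of each edge for this purpose. The second convention is vacuous when $A=1$, and we drop it in Sec.~\ref{sec:door}.

\subsection{Mechanisms and Market Equilibrium}

An allocation $(z_m)_{m\in M}$ is \emph{feasible} if $\sum_m a(z_m)\le q$. Its welfare is $\sum_m v_m(z_m)$. Our benchmark is the fractional optimum
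\[
S(v)=\max\Big\{\sum_{m,z}v_m(z)x_m(z)\;:\;\sum_z x_m(z)\le1\ \ \forall m,\quad \sum_{m,z}a(z)x_m(z)\le q,\quad x\ge0\Big\}.
\]
It is at least the welfare of any organization of trips in the model of \cite{AJW} with the same capacities.

A \emph{mechanism} maps reports to tickets $z_m$ and payments $p_m$. Rider $m$'s utility is $u_m=v_m(z_m)-p_m$. The mechanism is \emph{strategyproof} if truthful reporting maximizes $u_m$ whatever the others report. It is \emph{individually rational} if truthful reporting gives $u_m\ge0$.

For tolls $\tau\in\mathbb{R}^E_{\ge0}$, let $u(v,\tau)=\max_z\{v(z)-\tau\cdot a(z)\}$. Let $z(v,\tau)$ be a fixed maximizer, equal to $\emptyset$ when the maximum is zero. We write $\|v\|=\max_z|v(z)|$, and $|\tau|$ for the $\ell_1$ norm.

\begin{definition}\label{def:eq}
A feasible and individually rational outcome $(z,p,\tau)$ is an \emph{$\eps$-equilibrium} if each of the following is at most $\eps S(v)$:
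\[
\sum_m\big(u(v_m,\tau)-u_m\big)^+,\qquad \sum_m\big|p_m-\tau\cdot a(z_m)\big|,\qquad \tau\cdot\Big(q-\sum_m a(z_m)\Big).
\]
\end{definition}

These sums measure the failure of stability, budget balance and market clearing. A group of $d$ riders that organizes its own trip can be viewed as buying $d$ tickets of class $d$, whose prices add up to the toll of the route. Hence the first sum bounds the total gain of any family of disjoint deviating groups.

\subsection{Compact Classes of Valuations}

Our main results use little of this structure. They hold for any finite set of tickets with consumption vectors $a(z)\in[0,1]^E$, and any valuations of the following kind.

\begin{definition}
A class of non-negative valuations with $v(\emptyset)=0$, closed under positive scaling, is \emph{compact with net size $N(\cdot)$} if the following holds for each $\delta>0$. The class contains a list $\Theta_\delta$ of $N(\delta)$ valuations of norm at most $1$, and every $v$ in the class with $\|v\|\le1$ has a \emph{rounding} $\theta\in\Theta_\delta$ with $\|v-\theta\|\le\delta$. The list, the rounding, $v(z)$ and $z(v,\tau)$ are computable in time polynomial in the input size, $1/\delta$ and $N(\delta)$.
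\end{definition}

\begin{lemma}\label{lem:compact}
The carpooling valuations \eqref{eq:value} form a compact class with
\[N(\delta)\le 4|E|^2\cdot O\big(\delta^{-1}\ln(2AH/\delta)\big)^{A+1}.\]
\end{lemma}

Another example is a multi-unit combinatorial auction in which each bidder has a bounded number of private bundles of bounded size.

\section{Strategyproof Tolls with Near-Optimal Welfare}\label{sec:main}

Throughout, $C$ is a sufficiently large absolute constant, $\eps\in(0,1/2)$, and
\[\delta=\frac1{4n^{10}|E|^3},\qquad \Theta=\Theta_\delta,\qquad N=\max\{N(\delta),2\}.\]

\begin{theorem}\label{thm:main}
Suppose that the valuations come from a compact class, and that $q_e\ge C\eps^{-5}\ln(n|E|N/\eps)$ for all $e$. Then there is a deterministic, strategyproof and individually rational mechanism with non-negative payments that, at every profile $v$, returns a feasible allocation of welfare at least $(1-\eps)S(v)$.

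Given a fixed string that does not depend on the reports, the mechanism runs in time $(nN)^{O(1/\eps)}$ times a polynomial in the input size. Such a string can be sampled in the same expected time, with success probability at least $1-2^{-n}$.
\end{theorem}

The guarantee covers profiles chosen after the string is published. Even an unsuccessful string gives a strategyproof mechanism with the stated running time.

\begin{corollary}\label{cor:main}
Let $\mathcal L=\ln(n|E|\ln(3H)/\eps)$. The conclusions of Theorem \ref{thm:main} hold for the carpooling market on every network with capacities at least $CA\eps^{-5}\mathcal L$. For fixed $A$ and $\eps$, the running time is polynomial.
\end{corollary}

The proof of Theorem \ref{thm:main} has three parts. Part 1 constructs random tolls for riders with types in $\Theta$. Part 2 removes the randomness. Part 3 handles arbitrary types, and the few riders whose values are too large to average out. The proofs are in Appendix \ref{app:main}.

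It suffices to obtain welfare $(1-O(\eps))S(v)$ when $1/\eps\ge 2^7$ is a power of two. Put
\[
\Lambda=\big\lceil\ln\big(8(|E|+3)(nN)^{12}/\eps\big)\big\rceil,\qquad w_0=\frac1{n^3|E|},\qquad c=1-11\eps .
\]
Let $J$ be the least integer with $w_0(1+\eps)^J\ge n$, and let $\kappa=\eps/J$. We use a step size $\eta$, equal to $\eps$ in this section and to $\eps\kappa$ in Sec.~\ref{sec:eq}. Set
\[
B=\big\lceil100\Lambda\max\{\eps^{-5},\eta^{-3}\}\big\rceil .
\]
By assumption $q_e\ge B$. Multiplying $a_e(\cdot)$ by $B/q_e$, we may assume that every capacity equals $B$. If $n\le B$, every rider receives a favorite ticket for free. So assume $n>B$. In particular $\eta\ge n^{-1/3}$ and $1/n\le\eps/100$.

\medskip\noindent\underline{Part 1.} Define a slowly increasing \emph{supply curve}
\[
s(y)=cB\Big(1+\kappa\cdot\#\{l\in\{1,\dots,J\}: w_0(1+\eps)^l\le y\}\Big)\in[cB,(1+\eps)cB].
\]
Its slope will matter only in Sec.~\ref{sec:eq}. Let $k=\lfloor\eta n\rfloor$, $L=2|E|n^4$ and $\omega=w_0/L$. Let $\zeta_1,\dots,\zeta_k$ be independent and uniform on $\{\omega,2\omega,\dots,L\omega\}^E$.

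Given $\theta\in\Theta^n$ and distinct riders $m_1,m_2,\dots$, the \emph{toll process} starts from $w_{1,e}=w_0$ and sets
\begin{equation}\label{eq:process}
\tau_i=w_i+\zeta_i,\qquad z_i=z(\theta_{m_i},\tau_i),\qquad \rho_{i,e}=\frac{s(w_{i,e})}n,\qquad w_{i+1,e}=w_{i,e}\big(1+\eta(a_e(z_i)-\rho_{i,e})\big).
\end{equation}
A \emph{seed} $\xi$ consists of $\zeta_1,\dots,\zeta_k$, a uniform index $i\le k$, and a uniform ordering of $M$, all independent. For rider $m$, run the process on the first $i-1$ riders other than $m$, and let $\tau^m=\tau^m(\theta_{-m},\xi)$ be the resulting $\tau_i$. The process is only a simulation and allocates nothing. Put $\hat z_m=z(\theta_m,\tau^m)$.

\begin{lemma}\label{lem:random}
For every $\theta\in\Theta^n$, we always have $|\tau^m|\le n$. Moreover,
\[
\sum_m\Ex\,a_e(\hat z_m)\le(c+5\eps)B\quad\forall e,\qquad \sum_m\Ex\,\theta_m(\hat z_m)\ge(1-12\eps)S(\theta)-2n^{-2}.
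\]
\end{lemma}

A rider will choose according to her true valuation, not its rounding. The perturbations $\zeta_i$ ensure that this rarely matters. Call rider $m$ \emph{fragile} if
\[
\sum_e\Big[a_e\big(z(\theta_m,\tau^m-\omega\mathbf 1_e)\big)-a_e\big(z(\theta_m,\tau^m+\omega\mathbf 1_e)\big)\Big]>n^{-3}.
\]

\begin{lemma}\label{lem:robust}
Each rider is fragile with probability at most $1/n$. Suppose that $m$ is not fragile, $\|v_m-\theta_m\|\le\delta$, and $z$ maximizes $v_m(z)-\tau^m\cdot a(z)$. Then $|a(z)-a(\hat z_m)|\le2n^{-3}$ and $|v_m(z)-\theta_m(\hat z_m)|\le3n^{-2}$.
\end{lemma}

\noindent\underline{Part 2.} The next lemma is the core of the paper. It makes no use of the market.

\begin{lemma}\label{lem:derand}
Let $|\Theta|\le N$ with $n,N\ge2$, let $1/\eps\ge4$ be a power of two, and let $\xi$ be an efficiently samplable random seed. Let $g_{j,m}(\theta,\xi)\in[0,1]$, for $j\le K$, $m\in M$ and $\theta\in\Theta^n$, be arbitrary \emph{tests}. Put $\mu_j(\theta)=\sum_m\Ex\,g_{j,m}(\theta,\xi)$. Let $\Lambda\ge\ln(8K(nN)^{12}/\eps)$ be an integer, and put $\Gamma=4\Lambda/\eps^3$. Then there are functions $\xi_m(\theta_{-m})$ such that
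\begin{equation}\label{eq:derand}
\Big|\sum_m g_{j,m}\big(\theta,\xi_m(\theta_{-m})\big)-\mu_j(\theta)\Big|\le4\eps\mu_j(\theta)+\Gamma\qquad\forall\theta\in\Theta^n,\ \forall j\le K .
\end{equation}
Given a fixed string, these functions can be evaluated with $(nN)^{O(1/\eps)}\mathrm{poly}(K)$ operations and test evaluations. A suitable string can be sampled with success probability at least $1-2^{-n}$.
\end{lemma}

To see the idea, view a profile as a point of $\Theta^n$. A pair $(m,\theta_{-m})$ is then an axis-parallel line, and we must give each line a seed. We assign seeds pseudorandomly, an $\eps$ fraction of the lines at a time. A point whose tests go wrong cancels the current assignments on its lines. This can harm the neighboring points, so they postpone all their remaining lines. Each point is therefore harmed in at most one round, and by about an $\eps$ fraction. The postponed lines form clusters of polynomial size, each of which can be found and repaired by local search.

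\medskip\noindent\underline{Part 3.} Let $h=\lfloor\eps B\rfloor$. For $\theta\in\Theta^n$, let $\hat P$ be $2\delta$ plus the $h$-th largest of the numbers $\|\theta_m\|$, and let $\ell_m=(\|\theta_m\|-\hat P)^+$. We apply Lemma \ref{lem:derand} to the tests
\begin{equation}\label{eq:tests}
a_e(\hat z_m)\quad(e\in E),\qquad \mathbf 1\{m\text{ is fragile}\},\qquad \big(\theta_m(\hat z_m)-\ell_m\big)^+/\hat P .
\end{equation}
They all lie in $[0,1]$. The mechanism treats each rider $m$ as follows.

\begin{enumerate}
\item Let $\lambda_m$ be the largest, and $P_m$ the $h$-th largest, of the numbers $\|v_{m'}\|$ with $m'\ne m$.
\item Round the valuations $v_{m'}/\lambda_m$, $m'\neq m$, to obtain $\theta_{-m}$. Rider $m$'s tolls are $\lambda_m\tau^m(\theta_{-m},\xi_m(\theta_{-m}))$. If $\lambda_m=0$, they are zero.
\item Give her a best ticket at these tolls, and charge her its toll. If a favorite ticket at the flat price $P_m$ is strictly better for her, give her that instead and charge $P_m$.
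\end{enumerate}

Rider $m$ receives her best option from a menu that does not depend on her report, and $\emptyset$ is free. So the mechanism is strategyproof and individually rational, and payments are non-negative. The following lemma completes the proof of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:final}
At every profile $v$, the allocation is feasible and has welfare at least $(1-17\eps)S(v)$.
\end{lemma}

\section{Existence and Computation of Approximate Equilibrium}\label{sec:eq}

In Theorem \ref{thm:main}, different riders face different tolls. We now show that, with a smaller step size, their payments are explained by one anonymous toll vector.

\begin{theorem}\label{thm:eq}
Suppose that $q_e\ge C\eps^{-9}\ln^4(n|E|N/\eps)$ for all $e$. Then the mechanism of Theorem \ref{thm:main} can also output tolls $\tau^*$ such that $(z,p,\tau^*)$ is an $\eps$-equilibrium at every profile. For the carpooling market, capacities of at least $CA\eps^{-9}\mathcal L^4$ suffice.
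\end{theorem}

This is an approximate counterpart, on general networks, of the three results of \cite{AJW}: an equilibrium exists, it can be computed, and it can be implemented in dominant strategies.

Equilibrium tolls need not be unique, so the toll process could drift among them. The slope of the supply curve prevents this. Take $\eta=\eps\kappa$, so that $B=O(\eps^{-9}\Lambda\ln^3(n|E|/\eps))$. For $\theta\in\Theta^n$, let $w^*=w^*(\theta)$ be a fixed minimizer of
\begin{equation}\label{eq:dual}
\sum_m u(\theta_m,w)+\sum_e\int_0^{w_e}s(y)\,dy\qquad\text{over }w\ge0 .
\end{equation}
This function is convex and piecewise linear, and $z(\theta_m,\cdot)$ supplies subgradients. Hence the ellipsoid method finds $w^*$ in polynomial time \cite{GLS}.

\begin{lemma}\label{lem:conc}
For every $\theta\in\Theta^n$,
\begin{equation}\label{eq:sandwich}
\sum_m u(\theta_m,w^*)+cB|w^*|\le S(\theta)\le\sum_m u(\theta_m,w^*)+B|w^*| ,
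\end{equation}
and $\sum_m\Ex\,\big|u(\theta_m,\tau^m)-u(\theta_m,w^*)\big|=O\big(\eps S(\theta)+1/n\big)$.
\end{lemma}

To pass from expectations to every profile, we add one test to \eqref{eq:tests}:
\begin{equation}\label{eq:gaptest}
\big|\max\{u(\theta_m,\tau^m),\ell_m\}-\max\{u(\theta_m,w^*),\ell_m\}\big|\big/\hat P .
\end{equation}
It lies in $[0,1]$, since both maxima lie in $[\ell_m,\|\theta_m\|]$. The tolls $\tau^*$ are $w^*(\theta)$, converted to the original units, where $\theta$ is the rounding of $v/\max_m\|v_m\|$. They do not affect tickets or payments, so strategyproofness is preserved. The proofs are in Appendix \ref{app:eq}.

\section{Door-to-Door Trips}\label{sec:door}

We return to the setting of \cite{AJW}, in which all riders have the same origin and destination and nobody changes cars. The network is still arbitrary, and $\alpha^m,\beta^m,\gamma^m$ are all private. Let $S^\circ$ be the optimal welfare of door-to-door trips.

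\begin{theorem}\label{thm:door}
If $q_e\ge CA\eps^{-2}\ln(2n)$ for all $e$, then there is a deterministic, strategyproof and individually rational mechanism with non-negative payments that organizes door-to-door trips of welfare at least $(1-\eps)S^\circ$. It uses no auxiliary string, and it runs in time $(nH/\eps)^{O(A/\eps)}$ times a polynomial in the input size.
\end{theorem}

A \emph{plan} is a list of cars, each with a route and a class, that respects the capacities. On a series-parallel network, one greedy set of routes is optimal for all preferences \cite{AJW}. On a general network, a short list of plans can take its place.

\begin{lemma}\label{lem:plans}
Under the assumption of Theorem \ref{thm:door}, one can compute $(nH/\eps)^{O(A/\eps)}$ plans from the network, $n$, $A$ and $\eps$ alone, such that at every profile some seating of riders in one of the plans has welfare at least $(1-\eps)S^\circ$.
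\end{lemma}

The best seating in a plan is a maximum-weight matching of riders to seats. The mechanism selects the best seating over all the plans and charges VCG payments. It optimizes exactly over a fixed range, so it is strategyproof \cite{NR}. The range is closed under removing a rider, so the payments are non-negative and individually rational. Thus Theorem \ref{thm:door} follows from Lemma \ref{lem:plans}, which is proved in Appendix \ref{app:door}.

\section{Concluding Remarks}

When roads carry many cars, network topology and heterogeneous preferences cost only an arbitrarily small fraction of welfare, even if strategyproofness must hold exactly and without randomization. Lemma \ref{lem:derand} is not specific to tolls. It applies to any randomized mechanism with polynomially many types, whenever the quantities of interest are sums of bounded contributions from the participants.

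Three questions remain open. The first is whether the string in Theorem \ref{thm:main} can be constructed deterministically in polynomial time. The second is whether logarithmic capacities suffice for valuations that have no small net. The third concerns door-to-door pooling among many origin-destination pairs with few riders each, where the number of cars is no longer close to a sum over riders.

\begin{thebibliography}{99}\small
\bibitem{Adleman} L. Adleman. Two theorems on random polynomial time. \emph{FOCS}, 1978.
\bibitem{AFGHIS} G. Aggarwal, A. Fiat, A. Goldberg, J. Hartline, N. Immorlica, and M. Sudan. Derandomization of auctions. \emph{Games and Economic Behavior}, 72(1):1--11, 2011.
\bibitem{AD} S. Agrawal and N. Devanur. Fast algorithms for online stochastic convex programming. \emph{SODA}, 2015.
\bibitem{ARVX} N. Alon, R. Rubinfeld, S. Vardi, and N. Xie. Space-efficient local computation algorithms. \emph{SODA}, 2012.
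\bibitem{AJPW} S. Amin, P. Jaillet, H. Pulyassary, and M. Wu. Market design for capacity sharing in networks. arXiv:2307.03994.
\bibitem{AJW} S. Amin, P. Jaillet, and M. Wu. Efficient carpooling and toll pricing for autonomous transportation. arXiv:2102.09132.
\bibitem{APTT} A. Archer, C. Papadimitriou, K. Talwar, and \'E. Tardos. An approximate truthful mechanism for combinatorial auctions with single parameter agents. \emph{SODA}, 2003.
\bibitem{AGG} Y. Azar, I. Gamzu, and S. Gutner. Truthful unsplittable flow for large capacity networks. \emph{SPAA}, 2007.
\bibitem{BGN} Y. Bartal, R. Gonen, and N. Nisan. Incentive compatible multi unit combinatorial auctions. \emph{TARK}, 2003.
\bibitem{Beck} J. Beck. An algorithmic approach to the Lov\'asz local lemma I. \emph{Random Structures \& Algorithms}, 2(4):343--365, 1991.
\bibitem{BNW} O. Ben-Zwi, I. Newman, and G. Wolfovitz. Hats, auctions and derandomization. \emph{Random Structures \& Algorithms}, 46(3):478--493, 2015.
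\bibitem{BKV} P. Briest, P. Krysta, and B. V\"ocking. Approximation techniques for utilitarian mechanism design. \emph{STOC}, 2005.
\bibitem{CGKT} J. Chuzhoy, V. Guruswami, S. Khanna, and K. Talwar. Hardness of routing with congestion in directed graphs. \emph{STOC}, 2007.
\bibitem{Davies} P. Davies. Improved distributed algorithms for the Lov\'asz local lemma and edge coloring. \emph{SODA}, 2023.
\bibitem{FG} M. Fischer and M. Ghaffari. Sublogarithmic distributed algorithms for Lov\'asz local lemma, and the complexity hierarchy. \emph{DISC}, 2017.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{GM} A. Gupta and M. Molinaro. How the experts algorithm can help solve LPs online. \emph{Mathematics of Operations Research}, 41(4), 2016.
\bibitem{LS} R. Lavi and C. Swamy. Truthful and near-optimal mechanism design via linear programming. \emph{Journal of the ACM}, 58(6), 2011.
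\bibitem{NR} N. Nisan and A. Ronen. Computationally feasible VCG mechanisms. \emph{Journal of Artificial Intelligence Research}, 29:19--47, 2007.
\bibitem{OS} M. Ostrovsky and M. Schwarz. Carpooling and the economics of self-driving cars. \emph{EC}, 2019.
\bibitem{Raghavan} P. Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. \emph{Journal of Computer and System Sciences}, 37(2):130--143, 1988.
\end{thebibliography}

\appendix

\section{Proof of Section \ref{sec:model}}

\noindent\emph{Proof of Lemma \ref{lem:compact}.} Computing $z(v,\tau)$ is a shortest path problem with edge lengths $\min_d\{(\beta+\gamma(d))t_e+\tau_e/d\}$.

For the net, let $0<\|v\|\le1$, and let $t_{\min}$ be the shortest travel time between the rider's endpoints. On tickets between these endpoints,
\[v(z)=\Big(\|v\|-\sum_{d=1}^Ab_df_d(z)\Big)^+ .\]
Here $b_1=\beta$, and $f_1(z)$ is the travel time minus $t_{\min}$. For $d\ge2$, $b_d=\gamma(d)$, and $f_d(z)$ is the time spent in class $d$. The $f_d$ are integers in $[0,H]$, so capping each $b_d$ at $1$ does not change $v$.

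Round $\|v\|$ down to a multiple of $\delta/3$. Round each $b_d$ up to a number of the form $\frac{\delta}{3AH}(1+\delta/3)^l$ with $l\ge0$ an integer. Values can only fall. Where $v(z)>0$ we have $\sum_db_df_d(z)\le1$, so they fall by at most $3\cdot\delta/3$. Counting endpoints and rounded parameters gives the bound. \QED

\section{Proof of Section \ref{sec:main}}\label{app:main}

\noindent\emph{Proof of Lemma \ref{lem:random}.} Run \eqref{eq:process} on a uniformly random sequence $m_1,\dots,m_k$ of distinct riders. Conditioned on $m_i=m$, the vector $\tau_i$ has the law of $\tau^m$ given that the seed has index $i$. Hence, for any functions $f_m$,
\begin{equation}\label{eq:exch}
\sum_m\Ex f_m(\tau^m)=\frac nk\sum_{i=1}^k\Ex f_{m_i}(\tau_i).
\end{equation}
We will use $|\zeta_i|\le|w_1|=n^{-3}$, $0\le\rho_{i,e}\le1$, and $n/(k\eta)\le2/\eta^2\le n$. The update gives
\begin{equation}\label{eq:mass}
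|w_{i+1}|-|w_i|=\eta\,w_i\cdot(a(z_i)-\rho_i).
\end{equation}
No rider's toll exceeds her value, so $w_i\cdot a(z_i)\le1$. Thus $|w_i|\le n^{-3}+\eta k\le n/2$ and $|\tau_i|\le n$. In particular, $\ln(w_{k+1,e}/w_0)\le\Lambda$.

\emph{Load.} For $y=\eta(a_e(z_i)-\rho_{i,e})$ we have
\begin{equation}\label{eq:log}
\ln(1+y)\ge y-y^2,\qquad y^2\le\eta^2(a_e(z_i)+\rho_{i,e}).
\end{equation}
Summing over $i$ gives $\eta(1-\eta)\sum_ia_e(z_i)\le\eta(1+\eta)\sum_i\rho_{i,e}+\Lambda$. Therefore, on every run,
\begin{equation}\label{eq:load}
\frac nk\sum_ia_e(z_i)\le\frac{(1+\eps)^2}{1-\eps}\,cB+\frac{4\Lambda}{\eta^2}\le(c+5\eps)B .
\end{equation}
Now apply \eqref{eq:exch}.

\emph{Welfare.} Let $V_m$ and $a^\circ_m$ be rider $m$'s value and consumption in an optimal solution for $S(\theta)$. Let $c'=(1-\eps)c\ge1-12\eps$. Since $u\ge0$, we have $u(\theta_m,\tau)\ge c'(V_m-\tau\cdot a^\circ_m)$ for every $\tau$. Given the earlier riders and the perturbations, $m_i$ is uniform on at least $(1-\eps)n$ riders. So each coordinate of $a^\circ_{m_i}$ has conditional mean at most $B/((1-\eps)n)$. Also $\Ex V_{m_i}=S(\theta)/n$. Hence
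\[
\Ex\,u(\theta_{m_i},\tau_i)\ge\frac{c'S(\theta)}n-\frac{cB}n\Ex|\tau_i|\ge\frac{c'S(\theta)}n-\Ex\,w_i\cdot\rho_i-n^{-3}.
\]
We have $\theta_{m_i}(z_i)\ge u(\theta_{m_i},\tau_i)+w_i\cdot a(z_i)$. Summing over $i$ and using \eqref{eq:mass},
\[
\frac nk\sum_i\Ex\,\theta_{m_i}(z_i)\ge c'S(\theta)-n^{-2}-\frac n{k\eta}|w_1|\ge c'S(\theta)-2n^{-2}.
\]
Apply \eqref{eq:exch} again. \QED

\noindent\emph{Proof of Lemma \ref{lem:robust}.} Write $\tau=\tau^m$ and $z_e^\pm=z(\theta_m,\tau\pm\omega\mathbf 1_e)$. Suppose that $\|v-\theta_m\|\le\delta'$, and that $z$ is optimal for $v$ at $\tau$. Adding the optimality inequalities for $z$ and for $z_e^\pm$ gives
\begin{equation}\label{eq:between}
a_e(z_e^+)-2\delta'/\omega\le a_e(z)\le a_e(z_e^-)+2\delta'/\omega .
\end{equation}
Taking $v=\theta_m$ shows that $a_e(z_e^+)\le a_e(\hat z_m)\le a_e(z_e^-)$.

Fix the whole seed except the coordinate $\zeta_{i,e}$ of the last perturbation. The sum of $a_e(z_e^-)-a_e(z_e^+)$ over its $L$ values telescopes to at most $2$. So the non-negative sum that defines fragility has mean at most $2|E|/L=n^{-4}$. Markov's inequality gives the first claim.

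If $m$ is not fragile, \eqref{eq:between} gives $|a(z)-a(\hat z_m)|\le n^{-3}+2|E|\delta/\omega=2n^{-3}$. Finally,
\[|v_m(z)-\theta_m(\hat z_m)|\le|u(v_m,\tau)-u(\theta_m,\tau)|+|\tau|\cdot2n^{-3}\le\delta+2n^{-2}\le3n^{-2}.\] \QED

\noindent\emph{Proof of Lemma \ref{lem:derand}.} Put $T=1/\eps$ and $D=nN$. Call $\theta\in\Theta^n$ a \emph{point}. Call $(m,\theta_{-m})$ a \emph{line}, identified with the set of points that agree with $\theta_{-m}$. Each point lies on $n$ lines, one for each rider. Distances are Hamming distances. A ball of radius $r$ has at most $D^r$ points, and points at distance at least $2$ share no line.

We use the following tail bound. Let $Z_1,Z_2,\dots\in[-1,1]$ be finitely many independent variables of mean zero with $\sum\Ex Z_i^2\le\mu$. Define
\begin{equation}\label{eq:estimator}
F_\pm=\prod_i\big(1\pm\eps^2Z_i+\eps^4Z_i^2\big).
\end{equation}
Then $F_\pm\ge\exp(\pm\eps^2\sum Z_i)$ and $\Ex F_\pm\le\exp(\eps^4\mu)$. So $|\sum Z_i|\le\eps^2\mu+\Lambda/\eps^2$ unless $F_\pm/\Ex F_\pm>e^\Lambda$ for one of the signs. This exception has probability at most $2e^{-\Lambda}$.

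\smallskip\emph{Step 1: few seeds.} Sample $R$ independent seeds, where $R$ is the least power of two above $n^2(n\ln N+\ln K+n+2)$. Call them \emph{labels}. Let $\bar g_{j,m}(\theta)$ be the average of $g_{j,m}(\theta,\cdot)$ over the labels, and let $\bar\mu_j=\sum_m\bar g_{j,m}$. By Hoeffding's inequality and a union bound, $|\bar\mu_j(\theta)-\mu_j(\theta)|\le1$ for all $j$ and $\theta$, except with probability $2KN^ne^{-2R/n^2}\le2^{-n-1}$. Fix such labels, and put
\[\Delta=\Delta_j(\theta)=\eps^2\bar\mu_j(\theta)+\Lambda/\eps^2 .\]
When a point and a test are understood, $g_m$ denotes the test evaluated at the label of rider $m$'s line through that point, and $\bar g_m$ denotes its average.

\smallskip\emph{Step 2: the rounds.} Give every line a \emph{time} in $\{1,\dots,T\}$ and a tentative label. For now these are independent and uniform. All lines start \emph{open}. In round $t=1,\dots,T$, let $\pi_t=1/(T-t+1)$ and do the following.
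\begin{enumerate}
\item[(a)] At each point, let $O_t$ be the set of riders whose lines through it are open. Let $I_t\subseteq O_t$ consist of those whose lines have time $t$. The point raises an \emph{alarm} if, for some test,
\[
\Big|\sum_{m\in I_t}(g_m-\bar g_m)\Big|>\Delta\qquad\text{or}\qquad\Big|\sum_{m\in I_t}\bar g_m-\pi_t\sum_{m\in O_t}\bar g_m\Big|>\Delta .
\]
\item[(b)] Each open line of time $t$ that contains no point raising an alarm in this round becomes \emph{fixed}, and keeps its label.
\item[(c)] Each remaining open line that contains a point within distance $1$ of such an alarm becomes \emph{deferred}.
\end{enumerate}
After round $t$, no line of time at most $t$ is open. So in the end every line is fixed or deferred.

\smallskip\emph{Step 3: the error on fixed lines.} Fix a point and a test. Let $t^*$ be the first round with an alarm within distance $1$ of the point, or $t^*=T$ if there is none. After round $t^*$, none of the point's lines is open. In each round $t<t^*$, all lines of $I_t$ become fixed, and they contribute at most $\Delta$ in absolute value to $\sum(g_m-\bar g_m)$.

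Let $W_t=\sum_{m\in O_t}\bar g_m$. For $t<t^*$ we have $W_{t+1}\le(1-\pi_t)W_t+\Delta$. Since $\pi_{t+1}(1-\pi_t)=\pi_t$ and $\pi_1=\eps$, induction gives $\pi_{t^*}W_{t^*}\le\eps\bar\mu+(t^*-1)\Delta$.

If the point itself raises an alarm in round $t^*$, none of its lines is fixed in that round. Otherwise the lines of some subset $I'\subseteq I_{t^*}$ are fixed. Whatever this subset is, non-negativity of the tests gives
\[
\Big|\sum_{I'}(g_m-\bar g_m)\Big|\le\max\Big\{\sum_{I_{t^*}}g_m,\sum_{I_{t^*}}\bar g_m\Big\}\le\pi_{t^*}W_{t^*}+2\Delta .
\]
So the fixed lines contribute a total error of at most $\eps\bar\mu+2T\Delta$. This holds for every choice of times and labels.

\smallskip\emph{Step 4: the deferred lines form small clusters.} Condition on the set of lines of time less than $t$, with their times and labels. This determines the status of every line before round $t$. The open lines then have independent uniform labels and independent uniform times in $\{t,\dots,T\}$. The tail bound applies to the variables $\mathbf 1\{m\in I_t\}(g_m-\bar g_m)$, and to the variables $(\mathbf 1\{m\in I_t\}-\pi_t)\bar g_m$, for $m\in O_t$. Each has mean zero and second moment at most $\bar g_m$. So a point raises an alarm in round $t$ with conditional probability at most $4Ke^{-\Lambda}$. These events are conditionally independent for points that share no line.

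Let $\nu=\lceil n\log_2N\rceil+n+1\le2D$. Take $\nu$ points at pairwise distance at least $2$. Condition round by round, and sum over the rounds in which their alarms occur. The probability that all of them raise an alarm is at most
\begin{equation}\label{eq:alarms}
(4KTe^{-\Lambda})^\nu\le(2D^{12})^{-\nu}.
\end{equation}

Join two points if they lie on a common deferred line, and call the non-trivial connected components \emph{clusters}. Every point of a cluster is within distance $2$ of a point that raised an alarm. Suppose that some cluster has more than $Q=\nu D^3$ points. Start a set $Y$ with one alarm point within distance $2$ of the cluster. While $|Y|<\nu$, the balls of radius $3$ around $Y$ do not cover the cluster. By connectivity, some point of the cluster is then at distance exactly $4$ from $Y$. An alarm point within distance $2$ of it is at distance between $2$ and $6$ from $Y$, and we add it to $Y$.

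We obtain $\nu$ alarm points at pairwise distance at least $2$. They are the points visited by a walk of $2\nu$ steps, each of length at most $6$. There are at most $N^nD^{12\nu}$ such walks. By \eqref{eq:alarms}, a cluster with more than $Q$ points exists with probability at most $N^n2^{-\nu}\le2^{-n-1}$.

\smallskip\emph{Step 5: limited independence.} The status of a line after round $t$ is determined by the previous statuses, times and labels of the lines that pass within distance $1$ of it. There are at most $N\cdot D\cdot n=D^2$ such lines. By induction, it depends only on the times and labels of a predetermined set of at most $D^{2t}$ lines. So the event in \eqref{eq:alarms} depends on at most $k'=\nu nD^{2T}$ predetermined lines.

Step 4 therefore remains valid when the pairs (time, label) are only $k'$-wise independent. We generate them by evaluating a random polynomial of degree less than $k'$, over a binary field large enough to name every line and every pair. The string consists of this polynomial and the $R$ labels. With probability at least $1-2^{-n}$, Step 1 succeeds and every cluster has at most $Q$ points.

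\smallskip\emph{Step 6: repairing a cluster.} Give the deferred lines of a cluster fresh uniform labels. For each point of the cluster and each test, form \eqref{eq:estimator} from the variables $g_m-\bar g_m$ of the point's deferred lines. The sum of all the ratios $F_\pm/\Ex F_\pm$ has mean at most $2KQ\le e^\Lambda$. Choose the labels one at a time, in lexicographic order of the lines, each time taking the first label that does not increase the conditional expectation of this sum \cite{Raghavan}. In the end every ratio is at most $e^\Lambda$. So the deferred lines contribute an error of at most $\Delta$ to each test at each point.

Let $\xi_m(\theta_{-m})$ be the final label of the line $(m,\theta_{-m})$. The total error relative to $\bar\mu_j$ is at most $\eps\bar\mu_j+3T\Delta=4\eps\bar\mu_j+3\Lambda/\eps^3$. With Step 1, this gives \eqref{eq:derand}.

To evaluate $\xi_m(\theta_{-m})$, compute the status of the line by the recursion of Step 5. If it is deferred, explore its cluster and run Step 6. The result does not depend on the line from which the exploration starts. If more than $Q$ points are found, which happens only for an unsuccessful string, return the first label. All of this takes $D^{O(T)}\mathrm{poly}(K)$ operations and test evaluations. \QED

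\noindent\emph{Proof of Lemma \ref{lem:final}.} If all valuations are zero, all riders receive $\emptyset$. Otherwise scale so that $\max_m\|v_m\|=1$, and let $\theta$ be the rounding of $v$. All riders but at most one have $\lambda_m=1$, and they face the tolls $\tau^m(\theta_{-m},\xi_m(\theta_{-m}))$ of this common $\theta$. Call a rider \emph{exceptional} if she is fragile or has $\lambda_m\ne1$. By Lemma \ref{lem:robust} and \eqref{eq:derand}, there are at most $(1+4\eps)+\Gamma+1\le2\Gamma$ exceptional riders. Our choice of $B$ gives $\Gamma\le\eps h/12$.

\emph{Feasibility.} A rider takes the flat price only if $\|v_m\|>P_m$, and at most $h$ riders satisfy this inequality. Each of them, and each exceptional rider, uses at most one unit of an edge. By Lemmas \ref{lem:random} and \ref{lem:robust} and \eqref{eq:derand}, the load of every edge is at most
\[
(1+4\eps)(c+5\eps)B+\Gamma+2n^{-2}+h+2\Gamma\le(c+10\eps)B+4\Gamma\le B .
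\]

\emph{Welfare.} Let $P$ be the $h$-th largest of all the numbers $\|v_m\|$. Any $h$ riders can receive their favorite tickets together, so $S(v)\ge\max\{1,hP\}$. Also $P_m\le P$ and $P+\delta\le\hat P\le P+3\delta$. Hence $\hat P\le2S(v)/h$. Because of the flat price, every rider satisfies
\begin{equation}\label{eq:floor}
v_m(z_m)\ge u_m\ge(\|v_m\|-P_m)^+\ge\ell_m .
\end{equation}

Let $g_m$ be the last test in \eqref{eq:tests}, and let $\mu$ be the sum of its means. Then $\ell_m+\hat Pg_m=\max\{\ell_m,\theta_m(\hat z_m)\}$. A rider's final ticket is worth at least as much as her best ticket at her tolls. So by Lemma \ref{lem:robust} and \eqref{eq:floor}, a non-exceptional rider has value at least $\ell_m+\hat Pg_m-3n^{-2}$. An exceptional rider has value at least $\ell_m+\hat Pg_m-\hat P$. By \eqref{eq:derand}, the welfare is at least
\[
(1-4\eps)\Big(\sum_m\ell_m+\hat P\mu\Big)-3\Gamma\hat P-\frac3n .
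\]
By Lemma \ref{lem:random}, the large bracket is at least $(1-12\eps)S(\theta)-2n^{-2}$. Finally, $S(\theta)\ge S(v)-n\delta$, $3\Gamma\hat P\le\eps S(v)/2$, and $1/n\le\eps S(v)/100$. The claim follows. \QED

\noindent\emph{Proof of Corollary \ref{cor:main}.} By Lemma \ref{lem:compact}, $\ln N=O(A\mathcal L)$. Apply Theorem \ref{thm:main} with $\eps/2$ and capacities $q_e-A\ge(1-\eps/2)q_e$. Reducing the capacities in this way lowers $S(v)$ by at most a fraction $\eps/2$. \QED

\section{Proof of Section \ref{sec:eq}}\label{app:eq}

\noindent\emph{Proof of Lemma \ref{lem:conc}.} By the optimality conditions for \eqref{eq:dual}, each rider $m$ has a lottery over her best tickets at $w^*$, with mean consumption $a_m^*$, such that $s^*=\sum_ma_m^*$ satisfies
\[
s_e^*\le s(w_e^*)\le B,\qquad\text{and}\qquad s_e^*\ge\lim_{y\uparrow w_e^*}s(y)\ge cB\ \text{ if }w_e^*>0 .
\]
These lotteries are feasible for $S(\theta)$ and have value $\sum_mu(\theta_m,w^*)+s^*\cdot w^*$. This gives the first inequality in \eqref{eq:sandwich}, and the second is weak duality. In particular $B|w^*|\le2S(\theta)$ and $|w^*|\le n$.

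For every edge $e$ and every $y\in(0,n]$,
\begin{equation}\label{eq:strong}
(y-w_e^*)\big(s(y)-s_e^*\big)\ge\kappa cB\big(|y-w_e^*|-\eps w_e^*-2w_0\big).
\end{equation}
Indeed, the left side is non-negative. If the right side is positive, then a jump point $w_0(1+\eps)^l$ of $s$ lies strictly between $y$ and $w_e^*$, and so $|s(y)-s_e^*|\ge\kappa cB$.

Run the toll process on a random sequence of riders, as in the proof of Lemma \ref{lem:random}. Let $d=\frac1k\sum_i\Ex|w_i-w^*|$. Consider the potential $\Psi_i=|w_i|-\sum_ew_e^*\ln w_{i,e}$. By \eqref{eq:mass} and \eqref{eq:log},
\[
\Psi_{i+1}-\Psi_i\le\eta(w_i-w^*)\cdot(a(z_i)-\rho_i)+\eta^2w^*\cdot(a(z_i)+\rho_i).
\]
Also $\Psi_{k+1}-\Psi_1\ge-n^{-3}-\Lambda|w^*|$. Sum over $i$ and multiply by $n/(k\eta)$. Using \eqref{eq:load} and $2\Lambda/\eta^2\le\eta B$, we get
\begin{equation}\label{eq:drift}
\frac nk\sum_i(w_i-w^*)\cdot(\rho_i-a(z_i))\le3\eta B|w^*|+n^{-2}.
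\end{equation}

Ticket $z_i$ is optimal for rider $m_i$ at $\tau_i$, and her lottery is optimal at $w^*$. Thus $(\tau_i-w^*)\cdot(a(z_i)-a^*_{m_i})\le0$, and so
\[(w_i-w^*)\cdot a(z_i)\le(w_i-w^*)\cdot a^*_{m_i}+n^{-3}.\]
We have $\Ex\,a^*_{m_i}=s^*/n$. Given the earlier riders and the perturbations, the mean of $a^*_{m_i}$ is at most $s^*/(n-k)\le(1+2\eta)s^*/n$ in each coordinate. Taking expectations in \eqref{eq:drift}, and writing $s(w_i)$ for the vector $n\rho_i$,
\[
\frac1k\sum_i\Ex\,(w_i-w^*)\cdot(s(w_i)-s^*)\le2\eta B(|w^*|+d)+3\eta B|w^*|+2n^{-2}.
\]
By \eqref{eq:strong}, the left side is at least $\kappa cB(d-\eps|w^*|-2n^{-3})$. Since $\eta=\eps\kappa$ and $\kappa\ge n^{-1/3}$, dividing by $\kappa$ gives
\begin{equation}\label{eq:d}
Bd=O(\eps B|w^*|+1/n)=O(\eps S(\theta)+1/n).
\end{equation}

Let $G_m=u(\theta_m,\tau^m)-u(\theta_m,w^*)$. Rider $m$ can always choose her lottery, so $(-G_m)^+\le a_m^*\cdot(\tau^m-w^*)^+$. By \eqref{eq:exch} and the bound on the conditional mean of $a^*_{m_i}$,
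\[\sum_m\Ex(-G_m)^+\le2B(d+n^{-3}).\]
Next, the laws of the tickets $\hat z_m$ are feasible for $S(\theta)$ by Lemma \ref{lem:random}. So their total expected value is at most $S(\theta)$. By \eqref{eq:exch} and \eqref{eq:mass}, their total expected toll is at least
\[\frac nk\sum_i\Ex\,w_i\cdot\rho_i-n^{-2}\ge cB(|w^*|-d)-n^{-2}.\]
With \eqref{eq:sandwich}, this gives $\sum_m\Ex G_m\le(1-c)B|w^*|+Bd+n^{-2}$. Since $|G_m|=G_m+2(-G_m)^+$, the lemma follows from \eqref{eq:d}. \QED

\noindent\emph{Proof of Theorem \ref{thm:eq}.} If $n\le B$ or all valuations are zero, take $\tau^*=0$. Otherwise use the notation of the proof of Lemma \ref{lem:final}, which remains valid for the new $\eta$. Let $U_m=u(v_m,w^*)$, and let $g_m$ now denote the test \eqref{eq:gaptest}. We have $\hat Pg_m\le|G_m|$. By Lemma \ref{lem:conc} and \eqref{eq:derand}, $\hat P\sum_mg_m=O(\eps)S(v)$.

Consider a rider with $\lambda_m=1$. By \eqref{eq:floor},
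\[u_m\ge\max\{u(v_m,\tau^m),\ell_m\}\ge U_m-\hat Pg_m-2\delta .\]
If $\|v_m\|\le P_m$, then $\ell_m=0$ and $u_m=u(v_m,\tau^m)\le U_m+\hat Pg_m+2\delta$. Each of the at most $h$ other such riders satisfies $u_m\le\|v_m\|\le U_m+|w^*|$. A rider with $\lambda_m\ne1$ satisfies $|u_m-U_m|\le P+|w^*|$. Hence
\begin{equation}\label{eq:utilities}
\sum_m|u_m-U_m|\le\hat P\sum_mg_m+2n\delta+P+(h+1)|w^*|=O(\eps)S(v).
\end{equation}
This bounds the first sum in Definition \ref{def:eq}.

Let $R_m=U_m-v_m(z_m)+w^*\cdot a(z_m)\ge0$. By \eqref{eq:sandwich} and Lemma \ref{lem:final},
\[
\sum_mR_m+\sum_ew_e^*\Big(B-\sum_ma_e(z_m)\Big)=\sum_mU_m+B|w^*|-\sum_mv_m(z_m)=O(\eps)S(v).
\]
Every term on the left is non-negative, so this bounds the third sum. Since $p_m-w^*\cdot a(z_m)=(U_m-u_m)-R_m$, it also bounds the second sum, together with \eqref{eq:utilities}. Dividing $\eps$ by a constant completes the proof.

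For carpooling, $B=O(A\eps^{-9}\mathcal L^4)$. The $A$ units set aside on each edge are at most an $\eps$ fraction of its capacity. They add only $O(\eps)B|w^*|=O(\eps)S(v)$ to the third sum. \QED

\section{Proof of Section \ref{sec:door}}\label{app:door}

\noindent\emph{Proof of Lemma \ref{lem:plans}.} We prove the bound $(1-5\eps)S^\circ$ for $\eps\le1/10$. The \emph{delay} of a route is its travel time minus that of a shortest route. For a flow $f$, let $t(f)$ be its total delay.

\emph{The plans.} Let $n_1=\lceil1/\eps\rceil$, $n_{j+1}=\lfloor(1+\eps)n_j\rfloor$, and $k_j=\lfloor(1-2\eps)n_j\rfloor$. Then $k_j\ge(1-3\eps)n_j$ and $k_{j+1}\le(1-\eps)n_j$. Let $J'=O(\eps^{-1}\ln 2n)$ be least with $n_1+\dots+n_{J'}\ge n$. Put $n'=A(n_1+\dots+n_{J'})$ and $y_0=\eps/(n'H)$. The \emph{grid} consists of the numbers $y_0(1+\eps)^l$, from $l=0$ up to the first that is at least $A$.

For each class $d$, choose a non-increasing sequence $y_{d,1},y_{d,2},\dots$ of at most $J'$ grid values. The grid has $G=O(\eps^{-1}\ln(nH/\eps))$ values, so there are at most $2^{A(G+J')}=(nH/\eps)^{O(A/\eps)}$ choices.

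For each choice, find fractional flows $f_{d,j}$ of value $k_j$ that minimize $\sum y_{d,j}t(f_{d,j})$, subject to a total load of at most $(1-\eps)q_e+An_1$ on each edge. Discard the choice if this linear program is infeasible. By integrality of minimum-cost flows, we can replace each $f_{d,j}$ by an integer flow that is at most $\lceil f_{d,j}\rceil$ and has no larger delay. Decompose it into $k_j$ routes, and put a car of class $d$ on each. The load is at most $(1-\eps)q_e+A(n_1+J')\le q_e$, so this is a plan.

\emph{Welfare.} Scale the valuations so that $S^\circ=1$; the case $S^\circ=0$ is trivial. A rider's value for a seat is an intercept, which is at most $1$, minus a slope times the integer delay. Capping the slopes at $1$ does not change the positive part of any value. So it changes neither $S^\circ$ nor the best welfare of any plan. The intercept and slope of a group of riders are the sums over its members.

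Take an optimal solution without empty cars. Within each class, order the cars by delay. By exchanging routes, we may assume that their slopes are non-increasing. Every car has non-negative value. Cut each class into consecutive buckets of sizes $n_1,n_2,\dots$, and pad the last bucket with empty groups.

In bucket $(d,j)$, keep the $k_j$ most valuable groups. The kept groups have total value at least $1-3\eps$. Let $\sigma_{d,j}$ be their total intercept and $b_{d,j}\le A$ their average slope, which is non-increasing in $j$. Let $y_{d,j}$ be the least grid value that is at least $b_{d,j}$. Then $0\le y_{d,j}-b_{d,j}\le\eps b_{d,j}+y_0$.

Let $f^*_{d,j}$ spread $k_j$ units evenly over the routes of bucket $(d,j-1)$, or place them on a shortest route if $j=1$. These flows are feasible for the linear program of the weights $y$. Let $f_{d,j}$ be the integer flows of the resulting plan.

Write $V_{d,j}(f)=\sigma_{d,j}-b_{d,j}t(f)$. The routes of $f^*_{d,j}$ are no slower than those of bucket $(d,j)$. So $V_{d,j}(f^*_{d,j})$ is at least the kept value of that bucket, and in particular is non-negative. Assigning the kept groups to the routes of $f_{d,j}$ in random order gives expected welfare $V_{d,j}(f_{d,j})$. Hence some seating in the plan has welfare at least $\sum V_{d,j}(f_{d,j})^+$, and this sum is at most $S^\circ=1$.

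Let $X_{d,j}=t(f^*_{d,j})-t(f_{d,j})\le k_jH$. We drop the indices. Optimality of the flows gives $\sum yX\ge0$. Where $X>0$ we have $bX\le V(f)$, so $\sum bX^+\le1$. Therefore
\[
\sum V(f)-\sum V(f^*)=\sum bX\ge-\sum(y-b)X^+\ge-\eps\sum bX^+-y_0n'H\ge-2\eps .
\]
The plan thus admits a seating of welfare at least $1-5\eps$. \QED

\end{document}
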